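\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\SB}{S\!B_n}
\newcommand{\TB}{T\!B_n}
\newcommand{\TSB}{T\!S\!B_n}
\newcommand{\Pn}{\mathsf{P}_n}
\newcommand{\En}{\mathsf{E}_n}
\newcommand{\act}{\triangleright}

\begin{document}

\title[The decomposition of the tied braid monoid]{Tied braids and a short proof of their semi--direct decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tied braid monoid is defined by generators and relations. Aicardi and Juyumaya showed that it is the semi--direct product of the monoid of set partitions by the braid group. We give a short proof of this theorem, which starts from the defining relations and quotes no other result. The idea is to let the braid group act on the ties through only two generators, a crossing and a rotation. The same method gives the decomposition of the tied singular braid monoid. We end by comparing the argument with the earlier ones.
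\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A tied link is a link together with a partition of its set of components. Aicardi and Juyumaya defined these objects in \cite{AJ16}, along with the tied braid monoid $\TB$, whose elements close up to tied links. This monoid is obtained from the braid group $B_n$ by adjoining $n-1$ idempotents, the ties, each of which joins two neighboring strands.
\smallbreak
The structural result on which \cite{AJ21} is built is the isomorphism
$$
\TB\simeq \Pn\rtimes B_n ,
$$
where $\Pn$ is the monoid of set partitions of $\{1,\dots,n\}$; see \cite[Theorem 3]{AJ21}. It is applied there to the Alexander and Markov theorems for tied links, and its singular version \cite[Theorem 9]{AJ21} is the starting point for the study of tied singular links. The original proof adapts a sequence of lemmas of Ryom--Hansen \cite{RH} on the algebra of braids and ties. A second proof, by Arcis and Juyumaya \cite{ArJ}, relies on presentation theorems of FitzGerald \cite{Fi} and Lavers \cite{La}.
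\smallbreak
The main difficulty is to show that conjugation by a braid simply permutes the ends of a tie joining two arbitrary strands. In \cite{RH,AJ21} this is done by examining every position of a crossing with respect to the tie. We use instead that $B_n$ is generated by $\sigma_1$ and $\delta=\sigma_1\cdots\sigma_{n-1}$. The braid $\delta$ shifts the indices cyclically, and the crossing $\sigma_1$ can meet a long tie only at its left end. As a result, a single identity, equation (\ref{slide}) below, controls the whole action.
\smallbreak
The paper is organized in four further sections. Section \ref{prel} fixes the notation and recalls how $\delta$ acts. Section \ref{tied} proves the decomposition of $\TB$ (Theorem \ref{main}), and Section \ref{sing} proves its singular version (Theorem \ref{mainsing}). Section \ref{comp} compares the proofs and says which ingredients come from earlier work.

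\section{Preliminaries}\label{prel}

This section sets up the two factors of the semi--direct product. For $n=1$ all the monoids in this paper are trivial, so we fix $n\geq 2$ and write $\mathbf{n}=\{1,\dots,n\}$.

\subsection{Set partitions}

We regard the elements of $\Pn$ as equivalence relations on $\mathbf{n}$. The product $I\ast J$ is the smallest equivalence relation containing $I$ and $J$. For $a\neq b$, let $\mu_{a,b}$ be the partition whose only block with more than one element is $\{a,b\}$. A product $\mu_{a_1,b_1}\ast\cdots\ast\mu_{a_r,b_r}$ is then the smallest equivalence relation containing all the pairs $(a_t,b_t)$. In particular, the $\mu_{a,b}$'s generate $\Pn$.

The symmetric group $S_n$ acts on the left on $\Pn$ by automorphisms, and $w(\mu_{a,b})=\mu_{w(a),w(b)}$. We write $s_i$ for the transposition $(i,i+1)$.

\subsection{The braid group}

The group $B_n$ has generators $\sigma_1,\dots,\sigma_{n-1}$ and relations $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|>1$ and $\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j$ for $|i-j|=1$. Let $\beta\mapsto\pi_\beta$ be the homomorphism onto $S_n$ that sends $\sigma_i$ to $s_i$. The monoid $\Pn\rtimes B_n$ is the set $\Pn\times B_n$ with the product
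\begin{equation}\label{mult}
(I,\alpha)(J,\beta)=(I\ast\pi_\alpha(J),\alpha\beta).
\end{equation}
We identify $\Pn$ and $B_n$ with the two obvious submonoids, so that $(I,\beta)=I\beta$.

Let $M$ be a monoid with a homomorphism $B_n\to M$, and denote a braid and its image by the same letter. Then $B_n$ acts on $M$ by the automorphisms
$$
\beta\act x:=\beta x\beta^{-1}.
$$
For instance, $\beta\act I=\pi_\beta(I)$ in $\Pn\rtimes B_n$. Put
$$
\delta:=\sigma_1\sigma_2\cdots\sigma_{n-1}.
$$
Its permutation is given by $\pi_\delta(a)=a+1$ for $a<n$ and $\pi_\delta(n)=1$. The following computation goes back to Artin \cite{Ar}.

\begin{lemma}\label{shift}
Let $x_1,\dots,x_{n-1}\in M$ satisfy $\sigma_j\act x_i=x_i$ for $|i-j|>1$ and $(\sigma_i\sigma_{i+1})\act x_i=x_{i+1}$ for $i\leq n-2$. Then $\delta\act x_i=x_{i+1}$ for $i\leq n-2$.
\end{lemma}

\begin{proof}
Write $\delta=(\sigma_1\cdots\sigma_{i-1})(\sigma_i\sigma_{i+1})(\sigma_{i+2}\cdots\sigma_{n-1})$. The right factor fixes $x_i$, the middle one sends it to $x_{i+1}$, and the left one fixes $x_{i+1}$.
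\end{proof}

The lemma applies to $x_i=\sigma_i$. Hence $\sigma_1$ and $\delta$ generate the group $B_n$.

\section{The tied braid monoid}\label{tied}

In this section we determine how braids act on ties, and we deduce Theorem \ref{main} from this action.

\subsection{The presentation}

\begin{definition}[\cite{AJ16,AJ21}]\label{defTB}
The monoid $\TB$ has generators $\sigma_i^{\pm1}$ and $\eta_i$, for $1\leq i<n$. Its relations are those of $B_n$, including $\sigma_i\sigma_i^{-1}=\sigma_i^{-1}\sigma_i=1$, and
\begin{align}
\eta_i^2=\eta_i,\qquad \eta_i\eta_j&=\eta_j\eta_i
  &&\text{for all } i,j,\label{T1}\\
\eta_i\sigma_j&=\sigma_j\eta_i
  &&\text{for } |i-j|\neq1,\label{T2}\\
\eta_i\sigma_j\sigma_i^{\epsilon}&=\sigma_j\sigma_i^{\epsilon}\eta_j
  &&\text{for } |i-j|=1,\ \epsilon=\pm1,\label{T3}\\
\eta_i\eta_j\sigma_i=\eta_j\sigma_i\eta_j&=\sigma_i\eta_i\eta_j
  &&\text{for } |i-j|=1.\label{T4}
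\end{align}
\end{definition}

These relations hold in $\Pn\rtimes B_n$ when $\eta_i$ is replaced by $\mu_{i,i+1}$. This is clear for (\ref{T1}) and (\ref{T2}). Relation (\ref{T3}) holds because $s_js_i$ carries $\{j,j+1\}$ to $\{i,i+1\}$. The three members of (\ref{T4}) all become $(K,\sigma_i)$, where the only non--trivial block of $K$ is $\{i,i+1\}\cup\{j,j+1\}$. So there is a homomorphism
$$
\phi:\TB\longrightarrow\Pn\rtimes B_n,\qquad
\sigma_i^{\pm1}\mapsto\sigma_i^{\pm1},\quad \eta_i\mapsto\mu_{i,i+1}.
$$

\subsection{Rotating the ties}

For $1\leq a<b\leq n$, define the \emph{tie with ends $a$ and $b$} by
\begin{equation}\label{long}
\eta_{a,b}=\eta_{b,a}:=(\sigma_{a+1}\cdots\sigma_{b-1})^{-1}\act\eta_a .
\end{equation}
Empty products equal $1$, so $\eta_{a,a+1}=\eta_a$. The permutation $s_{b-1}\cdots s_{a+1}$ fixes $a$ and sends $a+1$ to $b$, hence $\phi(\eta_{a,b})=\mu_{a,b}$.

\begin{lemma}\label{key}
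For all $\beta\in B_n$ and $a\neq b$, we have
$$
\beta\act\eta_{a,b}=\eta_{\pi_\beta(a),\pi_\beta(b)} .
$$
\end{lemma}

\begin{proof}
Let $a+1<b$. Relation (\ref{T3}), with $i=a$ and $j=a+1$, says that $\sigma_a^{\pm1}\act\eta_{a+1}=\sigma_{a+1}^{-1}\act\eta_a$. Act on both sides by $(\sigma_{a+2}\cdots\sigma_{b-1})^{-1}$, which commutes with $\sigma_a$. This gives
\begin{equation}\label{slide}
\sigma_a^{\pm1}\act\eta_{a+1,b}=\eta_{a,b}\qquad\text{for } a+1<b.
\end{equation}

The braids $\beta$ that satisfy the lemma for all $a\neq b$ form a subgroup, so it suffices to consider $\sigma_1$ and $\delta$.

By (\ref{slide}), $\sigma_1$ exchanges $\eta_{1,b}$ and $\eta_{2,b}$ for $b\geq3$. The remaining ties are $\eta_{1,2}$ and the $\eta_{a,b}$ with $3\leq a<b$. It fixes these, since it commutes with every letter of their definition (\ref{long}).

Lemma \ref{shift} applies to the $\sigma_i$'s and, by (\ref{T2}) and (\ref{T3}), to the $\eta_i$'s. So, for $a<b<n$, the action of $\delta$ raises every index in (\ref{long}) by one, and $\delta\act\eta_{a,b}=\eta_{a+1,b+1}$. For $b=n$, the braid in (\ref{long}) cancels against the end of $\delta$. Using (\ref{T2}) and then (\ref{slide}) repeatedly, we get
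\[
\delta\act\eta_{a,n}=(\sigma_1\cdots\sigma_a)\act\eta_a
=(\sigma_1\cdots\sigma_{a-1})\act\eta_{a,a+1}=\eta_{1,a+1}.\qedhere
\]
\end{proof}

\subsection{The decomposition}

Let $\En$ be the submonoid of $\TB$ generated by all the ties $\eta_{a,b}$.

\begin{proposition}\label{ties}
The map $\phi$ restricts to an isomorphism from $\En$ onto $\Pn$.
\end{proposition}

\begin{proof}
The image of $\En$ is $\Pn$, because the $\mu_{a,b}$'s generate $\Pn$. We prove injectivity.

Every permutation comes from a braid. So, by Lemma \ref{key}, an identity among ties remains true when any permutation is applied to their ends. Every tie is thus idempotent, like $\eta_{1,2}$. Two different ties commute by (\ref{T1}), since their ends can be moved to $\{1,2\},\{2,3\}$ or to $\{1,2\},\{3,4\}$. Finally, $\sigma_1$ fixes $\eta_1\eta_2$ by (\ref{T4}), that is, $\eta_{1,2}\eta_{1,3}=\eta_{1,2}\eta_{2,3}$. Therefore
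\begin{equation}\label{triangle}
\eta_{a,b}\eta_{a,c}=\eta_{a,b}\eta_{b,c}\qquad\text{for all distinct } a,b,c.
\end{equation}

Let $e$ be a product of ties, and write $a\sim b$ if $a=b$ or $e\eta_{a,b}=e$. This is an equivalence relation: if $a,b,c$ are distinct and $a\sim b\sim c$, then (\ref{triangle}) gives
$$
e\eta_{a,c}=e\eta_{a,b}\eta_{a,c}=e\eta_{a,b}\eta_{b,c}=e .
$$
As the ties are commuting idempotents, $a\sim b$ for every factor $\eta_{a,b}$ of $e$. Hence $\sim$ contains $\phi(e)$.

Now let $f$ be a product of ties with $\phi(f)=\phi(e)$. The ends of each factor of $f$ are related by $\phi(f)$, and so by $\sim$. Thus $ef=e$. By symmetry $fe=f$, and we conclude that $e=ef=fe=f$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3]{AJ21}}]\label{main}
The homomorphism $\phi:\TB\to\Pn\rtimes B_n$ is an isomorphism.
\end{theorem}

\begin{proof}
The elements $e\beta$, with $e\in\En$ and $\beta\in B_n$, include $1$ and the generators. They are closed under products, since $(e\alpha)(f\beta)=e(\alpha\act f)\alpha\beta$ and $\alpha\act f\in\En$ by Lemma \ref{key}. So they exhaust $\TB$. As $\phi(e\beta)=(\phi(e),\beta)$, Proposition \ref{ties} shows that $\phi$ is bijective.
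\end{proof}

\section{The tied singular braid monoid}\label{sing}

We now allow singular crossings. The rotation again reduces the work to a crossing of the first two strands.

\subsection{The presentation}

The singular braid monoid $\SB$ is obtained from $B_n$ by adjoining generators $\tau_1,\dots,\tau_{n-1}$, with the relations $\tau_i\tau_j=\tau_j\tau_i$ for $|i-j|>1$ and
\begin{align}
\sigma_j\tau_i&=\tau_i\sigma_j &&\text{for } |i-j|\neq1,\label{S1}\\
\sigma_i\sigma_j\tau_i&=\tau_j\sigma_i\sigma_j &&\text{for } |i-j|=1.\label{S2}
\end{align}
Setting $\pi_{\tau_i}=s_i$ extends $\pi$ to $\SB$, and (\ref{mult}) then defines $\Pn\rtimes\SB$.

\begin{definition}[\cite{AJ21}]\label{defTSB}
The monoid $\TSB$ has generators $\sigma_i^{\pm1}$, $\tau_i$ and $\eta_i$, for $1\leq i<n$. Its relations are those of $\SB$, those of $\TB$,
\begin{equation}\label{M1}
\tau_i\eta_j=\eta_j\tau_i\qquad\text{for } |i-j|\neq1,
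\end{equation}
and, for $|i-j|=1$,
\begin{gather}
\tau_i\eta_j=\sigma_i\eta_j\sigma_i^{-1}\tau_i,\label{M2}\\
\eta_i\tau_j\tau_i=\tau_j\tau_i\eta_j,\qquad
\eta_i\tau_j\sigma_i=\tau_j\sigma_i\eta_j,\qquad
\eta_i\sigma_j\tau_i=\sigma_j\tau_i\eta_j,\label{M3}\\
\eta_i\eta_j\tau_i=\eta_j\tau_i\eta_j=\tau_i\eta_i\eta_j.\label{M4}
\end{gather}
\end{definition}

Every identity of $\TB$ holds in $\TSB$, so we keep the notation $\eta_{a,b}$.

\subsection{The decomposition}

\begin{lemma}\label{keysing}
In $\TSB$ we have $\tau_i\eta_{a,b}=\eta_{s_i(a),s_i(b)}\tau_i$, for all $i$ and all $a\neq b$.
\end{lemma}

\begin{proof}
By Lemma \ref{key}, it suffices to show that $z_i:=\sigma_i^{-1}\tau_i$ commutes with all the ties.

The element $z_1$ commutes with $\sigma_j$ and $\eta_j$ for $j\neq2$, because $\sigma_1$ and $\tau_1$ do. It commutes with $\eta_2$ by (\ref{M2}). Now every tie can be written without the letters $\sigma_2^{\pm1}$. For $\eta_{1,2}$ and for $\eta_{a,b}$ with $2\leq a<b$ use (\ref{long}); for the others use $\eta_{1,b}=\sigma_1\act\eta_{2,b}$. So $z_1$ commutes with all the ties.

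By (\ref{S1}), (\ref{S2}) and Lemma \ref{shift}, we have $z_i=\delta^{i-1}\act z_1$. Since $\delta$ permutes the ties, $z_i$ commutes with them too.
\end{proof}

\begin{theorem}[{\cite[Theorem 9]{AJ21}}]\label{mainsing}
The assignment $\sigma_i^{\pm1}\mapsto\sigma_i^{\pm1}$, $\tau_i\mapsto\tau_i$, $\eta_i\mapsto\mu_{i,i+1}$ defines an isomorphism from $\TSB$ onto $\Pn\rtimes\SB$.
\end{theorem}

\begin{proof}
To have a homomorphism, it remains to check that the members of each of the relations (\ref{M1})--(\ref{M4}) have the same image. The second coordinates are found by erasing the ties, and they agree. The first coordinates do not change when each $\tau_k$ is replaced by $\sigma_k$. This replacement yields identities of $\TB$, so they also agree.

By Lemmas \ref{key} and \ref{keysing}, all the ties in a word can be pushed to the left. So every element has the form $e\omega$, where $e$ comes from $\En$ and $\omega$ from $\SB$. Its image is $(\phi(e),\omega)$, and Proposition \ref{ties} gives bijectivity.
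\end{proof}

\begin{remark}
Of the relations (\ref{T1}) and (\ref{T4}), the proofs of bijectivity used only
$$
\eta_1^2=\eta_1,\qquad \eta_1\eta_2=\eta_2\eta_1,\qquad
\eta_1\eta_3=\eta_3\eta_1,\qquad \eta_1\eta_2\sigma_1=\sigma_1\eta_1\eta_2,
$$
whenever these generators exist. Relations (\ref{M3}) and (\ref{M4}) were not used. The same proofs therefore apply to the shorter presentations, and so the unused relations are redundant.
\end{remark}

\section{Comparison of proofs}\label{comp}

We close by listing what the argument removes from the known proofs and what it borrows.

\subsection{The earlier proofs}

The proof in \cite{AJ21} refers to \cite{RH} for three computations.
\begin{enumerate}
\item The formula of Lemma \ref{key} is checked in \cite[Lemma 2]{RH} for each $\sigma_k^{\pm1}$. Seven positions of $k$ relative to the ends of the tie are distinguished, and one of them requires carrying $\sigma_k$ through the tie by means of the braid relations. Here only the passage at the left end, equation (\ref{slide}), is computed, and the rotation supplies the other non--trivial positions.
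\item Commutativity is proved in \cite[Lemma 3]{RH} by induction on the total length of two ties, with a separate calculation for a nested pair. Here it is a relabeling of (\ref{T1}).
\item The identities among the three ties of a triangle are derived one at a time in \cite[Lemmas 4 and 5]{RH}. Here they are relabelings of one instance of (\ref{T4}).
\end{enumerate}
We also have no need for the elements $\eta_I$, $I\in\Pn$, which serve as normal forms in \cite{AJ21}.

The proof in \cite{ArJ} goes in the opposite direction. The theorems of \cite{Fi} and \cite{La} provide a presentation of $\Pn\rtimes B_n$ with $\binom n2$ tie generators, which must then be reduced to that of Definition \ref{defTB}. We use neither these theorems nor the reduction.

\begin{example}
Place $1,\dots,n$ around a circle and picture $\eta_{a,b}$ as a chord, so that $\delta$ rotates the picture. For $n=4$, the nested configurations mentioned in (1) and (2) above are
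$$
\sigma_2\eta_{1,4}=\eta_{1,4}\sigma_2\qquad\text{and}\qquad
\eta_2\eta_{1,4}=\eta_{1,4}\eta_2 .
$$
On the circle, the points $4$ and $1$ are neighbors. These two identities are just the images under $\delta$ of the defining relations $\sigma_1\eta_3=\eta_3\sigma_1$ and $\eta_1\eta_3=\eta_3\eta_1$.
\end{example}

\subsection{Sources of the ingredients}

Both theorems are due to Aicardi and Juyumaya, and the plan of moving all the ties to one side is that of \cite{RH,AJ16,AJ21}. By (\ref{slide}), our $\eta_{a,b}$'s are the generalized ties of those papers. Generating $B_n$ by $\sigma_1$ and $\delta$ is due to Artin \cite{Ar}, and the rotation of the ties is analogous to the rotation of the band generators of Birman, Ko and Lee \cite{BKL}. Moving an identity to the first few strands by conjugation is a familiar device; see \cite[Section 3]{KM} for the Brauer monoid. The last two paragraphs of the proof of Proposition \ref{ties} are a compact form of the chain argument of \cite[Lemma 5]{RH}, and in effect they reprove \cite[Theorem 2]{Fi}. What is new, as far as we know, is the proof of Lemmas \ref{key} and \ref{keysing} by means of the rotation.

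\end{document}
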